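\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\CFK}{\mathcal{C\!F\!K}^-}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scV}{\mathscr{V}}
\DeclareMathOperator{\Spin}{Spin}

\title{Slice genus and clasp number bounds by blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the slice genus and clasp number bounds of Juh\'asz
and Zemke for the knot Floer invariants $Y_n$. After blowing up, a generic
system of boundary compressing disks turns any immersed surface in the 4-ball
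into an annulus that ends on an alternating knot. Both bounds then follow from
one application of the Ozsv\'ath--Szab\'o inequality for correction terms.
\end{abstract}

\maketitle

\section{Introduction}

Every knot $K\subset S^3$ bounds both embedded surfaces and immersed disks in
$B^4$. The least genus of such an embedded surface is the \emph{slice genus}
$g_4(K)$, and the least number of positive double points of such a disk is the
\emph{positive clasp number} $c_4^+(K)$. Throughout, manifolds are smooth and
oriented, and immersed surfaces are proper, with only transverse interior
double points. We write $-K$ for the mirror of $K$.

\subsection{The bounds from the invariants $Y_n$}

Juh\'asz and Zemke~\cite{JZ} used knot Floer homology to define concordance
invariants $Y_n(K)$ for $n\ge 0$; see Section~\ref{sec:background}. These can
give better genus bounds than Rasmussen's invariants $V_n(K)$. The purpose of
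this note is to give a simple proof of their main theorem:

\begin{thm}[{\cite[Theorem~1.1]{JZ}}]\label{thm:main}
For every knot $K\subset S^3$ and every $n\ge 0$, we have
\begin{enumerate}
\item $\displaystyle 0\le Y_n(K)\le
 \max\left\{0,\left\lceil\frac{g_4(K)-n}{2}\right\rceil\right\}$,
\item $\displaystyle 0\le Y_n(K)\le
 \max\left\{0,\left\lceil\frac{c_4^+(K)-n}{2}\right\rceil\right\}$.
\end{enumerate}
In particular, $Y_n(K)=0$ as soon as $n\ge g_4(K)$ or $n\ge c_4^+(K)$.
\end{thm}

\subsection{Reduction to alternating knots}

Let $W_k=([0,1]\times S^3)\,\#\,k\CPb$, and let $E_1,\dots,E_k$ be its
exceptional spheres.

\begin{define}
We write $K_1\preceq K_0$ if, for some $k$, there is a properly embedded
annulus $A\subset W_k$ from $K_0\subset\{0\}\times S^3$ to
$K_1\subset\{1\}\times S^3$ whose algebraic intersection numbers satisfy
$|A\cdot E_i|\le 1$ for all $i$.
\end{define}

The two parts of Theorem~\ref{thm:main} come from the same topological fact:

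\begin{thm}\label{thm:reduction}
Suppose that $K$ bounds a connected immersed surface in $B^4$ of genus $g$ with
$p$ positive double points, and any number of negative ones. Then $K\preceq J$
for some alternating knot $J$ of Seifert genus at most $g+p$.
\end{thm}

The idea is to puncture the surface and push all of its bands into the new
boundary sphere, along disks that are chosen generically. The disks meet each
other and the surface, and we blow up all of these intersections. We have no
control over how the bands are twisted when they arrive, and we need none,
since every twisting gives an alternating knot. It remains to observe that $V_0$
is monotone under $\preceq$, and that $Y_n$ of an alternating knot is
determined by its signature.

\subsection{Earlier work}

The proof in~\cite{JZ} uses the link Floer TQFT. It compares the maps induced
by different dividing sets on a surface, by means of bypass relations,
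stabilization formulas, and generators of the mapping class group. From that
proof, we keep only the step of smoothing the positive double points and
blowing up the negative ones.

The closest work to ours is due to Sato. He showed
\cite[Theorem~1.5]{SatoGenusOne} that
$[K]_{\nu^+}\le g_4(K)[T_{2,3}]_{\nu^+}$ in the partially ordered group of
$\nu^+$-equivalence classes. Together with the subadditivity of $V_0$ and a
computation for torus knots, this implies part~(1) of Theorem~\ref{thm:main}.
His argument passes to a concordant knot that bounds a ribbon surface, and
simplifies this surface in stages, by full twists of linking number $0$ or $1$,
until it reaches a connected sum of two-bridge knots. A reduction of this kind
also appears in \cite[Section~6]{DISST}. The strategy of comparing $K$ with such
a sum is therefore Sato's, as is, in substance, the statement of
Theorem~\ref{thm:reduction} for embedded surfaces. Lemma~\ref{lem:monotone} is
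a variant of his full-twist inequality~\cite{SatoTwist}. Blowing up the double
points of auxiliary disks is also a familiar device; see, for
example,~\cite{Ray}.

Our contribution is to obtain the reduction in a single general position step,
directly from the given surface. This needs no ribbon surfaces and no
sequence of twisting moves, and it treats immersed surfaces at no extra cost. We also
do without $\nu^+$-equivalence and subadditivity. Apart from the identification
of $Y_n$ in equation~\eqref{eq:Y}, the only input from Floer theory is the
three standard facts in Section~\ref{sec:facts}. We do not address the
involutive bounds of~\cite{JZ}.

\section{Background on knot Floer homology and correction terms}
\label{sec:background}

All Floer homology groups have coefficients in $\mathbb{F}=\mathbb{Z}/2$.

\subsection{The invariants $Y_n(K)$}

Let $\cS_n$ be the free complex over $\mathbb{F}[\scU,\scV]$ on generators
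$y_{-n},y_{-n+1},\dots,y_n$, where $y_i$ has bigrading $(-n-i,-n+i)$, and
$\partial y_i=\scU y_{i-1}+\scV y_{i+1}$ if $n-i$ is odd, while
$\partial y_i=0$ otherwise. By definition \cite[Section~4]{JZ},
\[
Y_n(K)=V_0\bigl(\CFK(K)\otimes\cS_n^\vee\bigr).
\]
Here, $-2V_0(C)$ is the largest grading of a non-torsion homology class in the
Alexander grading zero part of $C$, viewed as a complex over
$\mathbb{F}[\scU\scV]$. For $C=\CFK(K)$, this is the usual invariant $V_0(K)$.

The staircase $\cS_n$ is the knot Floer complex of the positive torus knot
$T_{2,2n+1}$. Mirroring a knot dualizes its complex, and connected sum
corresponds to tensor product \cite[Sections~3 and~7]{OSKnots}. Hence
\begin{equation}\label{eq:Y}
Y_n(K)=V_0(K\#-T_{2,2n+1}).
\end{equation}

\subsection{Three facts about correction terms}\label{sec:facts}

For $N\ge 1$, let $X_N(K)$ be the trace of $N$-surgery on $K$, and let $\Sigma$
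generate $H_2(X_N(K))$. Write $\frs_0$ for the restriction to $S^3_N(K)$ of the
$\Spin^c$ structure on $X_N(K)$ with $\langle c_1,\Sigma\rangle=N$. The integer
$V_0(K)$ is non-negative, and, by \cite[Proposition~1.6]{NiWu},
\begin{equation}\label{eq:surgery}
4d(S^3_N(K),\frs_0)=N-1-8V_0(K).
\end{equation}

Next, let $C$ be a negative definite cobordism from $M_0$ to $M_1$, where these
are rational homology spheres. By \cite[Theorem~9.6]{OSGraded}, every
$\frs\in\Spin^c(C)$ satisfies
\begin{equation}\label{eq:definite}
c_1(\frs)^2+b_2(C)\le 4d(M_1,\frs|_{M_1})-4d(M_0,\frs|_{M_0}).
\end{equation}

Finally, normalize the knot signature so that $\sigma(T_{2,2n+1})=-2n$. If $J$
is an alternating knot, then \cite[Corollary~1.5]{OSAlternating} computes
$d(S^3_1(J))=-2V_0(J)$, and gives
\begin{equation}\label{eq:alternating}
V_0(J)=\max\left\{0,\left\lceil\frac{-\sigma(J)}{4}\right\rceil\right\}.
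\end{equation}

\section{Boundary compressions and blow-ups}

In this section, we prove Theorem~\ref{thm:reduction}. We first recall how to
push a band of a surface into the boundary of a 4-manifold.

Consider the bigon $D=\{(x,y):0\le y\le 1-x^2\}$, with upper side $\alpha$ and
lower side $\beta$. Let $S$ be a properly embedded surface in a 4-manifold $W$.
A \emph{boundary compressing disk} for $S$ is an embedded copy of $D$ in $W$,
transverse to $\partial W$, such that $D\cap\partial W=\beta$ and
$D\cap S=\alpha$, and which is not tangent to $S$ at any point of $\alpha$. We
impose no condition on framings.

\begin{lem}\label{lem:compress}
If $D$ is a boundary compressing disk for $S$, then we can modify $S$ near $D$
to obtain a properly embedded surface $S'$ such that
\begin{enumerate}
\item $S'$ is diffeomorphic to $S$ cut open along $\alpha$,
\item $\partial S'$ is obtained from $\partial S$ by oriented surgery along a
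band with core $\beta$,
\item $[S']=[S]$ in $H_2(W,\partial W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $D$ slightly across $\alpha$ to a half-disk $D^+$. It has a tubular
neighborhood $D^+\times B^2$ that meets $\partial W$ in $\{y=0\}$, and meets $S$
in a strip
\[
(x,s)\mapsto \bigl(x,\;1-x^2,\;s\,v(x)\bigr),\qquad (x,s)\in[-1,1]^2,
\]
where each $v(x)\in B^2$ is a unit vector. Choose a smooth even function
$\phi\colon[-1,1]\to[-1,1]$ that is non-decreasing on $[0,1]$, has $0$ as a
regular value, and equals $-1$ at $0$ and $1$ near $\pm1$. Define $S'$ by
replacing the strip with
\[
(x,s)\mapsto \bigl(x,\;\phi(s)-x^2,\;s\,v(x)\bigr),\qquad x^2\le\phi(s).
\]
The discarded parameters form a neighborhood $R$ of the arc $\alpha=\{s=0\}$,
which gives~(1). The map $(x,s)\mapsto(x,0,s\,v(x))$ embeds $\overline R$ in
$\partial W$ as a band with core $\beta$, ends on $\partial S$, and sides on
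$\partial S'$. Since $S'$ inherits an orientation from $S$, this gives~(2).
Linear interpolation in the $y$-coordinate deforms $S$ into the union of $S'$
and this band, keeping the boundary in $\partial W$, which gives~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $h=g+p$. Smooth the positive double points, and delete a small ball around
an embedded point of the surface. We obtain a connected genus $h$ cobordism
$S\subset[0,1]\times S^3$ from the unknot $O$ to $K$, with only negative double
points. We may assume that $S$ is a product near the boundary.

Attach $2h$ bands to a disk in $\{0\}\times S^3$ bounded by $O$, as in
Figure~\ref{fig:bands}, to form the standard genus $h$ surface $P$. Let
$\beta_1,\dots,\beta_{2h}$ be the cores of the bands. As an abstract surface,
$S$ is obtained from a collar of $O$ by attaching $2h$ bands in the same
pattern. Hence there are disjoint arcs $\alpha_1,\dots,\alpha_{2h}$ on $S$ with
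$\partial\alpha_i=\partial\beta_i$ that avoid the double points and cut $S$
into an annulus.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\filldraw[fill=gray!25] (0,0) rectangle (11,-.7);
\foreach \x in {0.7,1.9,6.7,7.9}{
  \draw[double=gray!25,double distance=9pt] (\x,0) arc (180:0:1.2);
  \draw[dashed] (\x,0) arc (180:0:1.2);
}
\node at (1.6,1.75) {$\beta_1$};
\node at (3.4,1.75) {$\beta_2$};
\node at (5.5,.6) {$\cdots$};
\node at (7.6,1.75) {$\beta_{2h-1}$};
\node at (9.4,1.75) {$\beta_{2h}$};
\node at (11.35,-.35) {$O$};
\end{tikzpicture}
\caption{The surface $P$. The rectangle is the disk bounded by $O$.}
\label{fig:bands}
\end{figure}

We span each loop $\alpha_i\cup\beta_i$ by an immersed bigon $D_i$. Start with
a thin embedded collar of the loop, which leaves $\beta_i$ in the
$[0,1]$-direction, and leaves $\alpha_i$ along a nowhere zero normal vector
field of $S$. At the ends of $\alpha_i$, this field is prescribed by the
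direction of $\beta_i$, and it extends over $\alpha_i$ because the normal bundle
of $S$ has rank two. As $(0,1)\times S^3$ is simply connected, the collars extend
to maps of bigons. After a generic perturbation, the only singularities of
\[
S\cup D_1\cup\dots\cup D_{2h},
\]
apart from the arcs $\alpha_i$, are finitely many transverse double points in
the interior.

Around each of these points, choose an orientation-preserving chart to
$\mathbb{C}^2$ in which the two sheets, as unoriented surfaces, are the
coordinate axes. Blow up the origin, and replace both sheets by their proper
transforms. These are disjoint, and each meets the exceptional sphere $E$
transversely in one point. If at most one of the sheets belongs to $S$, then
$|S\cdot E|\le 1$. If both do, then the double point was negative, so exactly
one sheet has the complex orientation, and $S\cdot E=0$.

Now $S$ is embedded in some $W_k$, with $|S\cdot E_j|\le1$ for all $j$, and the
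$D_i$ are disjoint boundary compressing disks. Applying
Lemma~\ref{lem:compress} to each of them gives an annulus in the same relative
homology class, from some knot $J$ to $K$. Thus $K\preceq J$.

The knot $J$ is obtained from $O$ by oriented surgery along bands with cores
$\beta_1,\dots,\beta_{2h}$. Each of these differs from the corresponding band of
$P$ only by a number of full twists. Therefore $J$ bounds a Seifert surface of
genus $h$, which is a boundary connected sum of $h$ plumbings of two unknotted,
twisted annuli. The boundary of such a plumbing is a double twist knot, which is
two-bridge or trivial, and hence alternating. A connected sum of alternating
knots is alternating, so the proof is complete.
\end{proof}

\section{Slice genus and clasp number bounds}

We now compare the correction terms at the two ends of the annulus.

\begin{lem}\label{lem:monotone}
If $K_1\preceq K_0$, then $V_0(K_1)\le V_0(K_0)$.
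\end{lem}

\begin{proof}
Let $A\subset W_k$ be an annulus that shows $K_1\preceq K_0$. Order and orient
the exceptional spheres so that $A\cdot E_i=1$ for $i\le m$ and $A\cdot E_i=0$
for $i>m$. Fill in $\{0\}\times S^3$ with $B^4$, and attach an $(m+1)$-framed
2-handle along $K_1$. The result is
\[
Z=X_{m+1}(K_1)\,\#\,k\CPb,
\]
and $H_2(Z)$ has an orthogonal basis $\Sigma,E_1,\dots,E_k$ with $\Sigma^2=m+1$
and $E_i^2=-1$.

The annulus $A$ and the core of the 2-handle form a disk attached to $B^4$
along $K_0$. A neighborhood of the union of $B^4$ and this disk is a trace of
$K_0$, whose second homology is generated by
\[
\Sigma_0=\Sigma-E_1-\dots-E_m.
\]
Since $\Sigma_0^2=1$, this trace is $X_1(K_0)$. Its complement $C$ is a
cobordism from $S^3_1(K_0)$ to $S^3_{m+1}(K_1)$ with $H_2(C)=\Sigma_0^\perp$.
As $b_2^+(Z)=1$, it is negative definite, and $b_2(C)=k$.

Let $\frs\in\Spin^c(Z)$ have first Chern class dual to the characteristic
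element
\[
\Sigma-E_1-\dots-E_k=\Sigma_0-(E_{m+1}+\dots+E_k).
\]
The left-hand side shows that $\langle c_1(\frs),\Sigma\rangle=m+1$, so $\frs$
restricts to $\frs_0$ on $S^3_{m+1}(K_1)$. The right-hand side shows that
$c_1(\frs|_C)^2=m-k$. By~\eqref{eq:definite} and~\eqref{eq:surgery},
\[
(m-k)+k\le\bigl(m-8V_0(K_1)\bigr)+8V_0(K_0),
\]
which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $K$ bounds a connected immersed surface of genus $g$ with $p$
positive double points, and let $J$ be the knot given by
Theorem~\ref{thm:reduction}. Tie $-T_{2,2n+1}$ into the annulus from $J$ to
$K$, along an arc that joins its two boundary components and avoids the
exceptional spheres. This shows that
\[
K\#-T_{2,2n+1}\preceq J\#-T_{2,2n+1}.
\]
The knot on the right is alternating. Since $J$ has Seifert genus at most
$g+p$, its signature is
\[
\sigma(J\#-T_{2,2n+1})=\sigma(J)+2n\ge -2(g+p-n).
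\]
Equation~\eqref{eq:Y}, Lemma~\ref{lem:monotone}, and
equation~\eqref{eq:alternating} now give
\[
0\le Y_n(K)\le V_0(J\#-T_{2,2n+1})
\le\max\left\{0,\left\lceil\frac{g+p-n}{2}\right\rceil\right\}.
\]
Part~(1) is the case $(g,p)=(g_4(K),0)$, and part~(2) is the case
$(g,p)=(0,c_4^+(K))$.\qed

\end{document}
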